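\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\mathsf{LK}}
\newcommand{\mlk}{\mathsf{MLK}}
\newcommand{\elndt}{\mathsf{eLNDT}}
\newcommand{\pelndt}{\mathsf{eLNDT}^{+}}
\newcommand{\res}{\mathsf{Res}(2)}
\newcommand{\lam}{\mathsf{Lam}}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Proof complexity of negation in bounded width and bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negation can be removed at polynomial cost from proofs of positive sequents, whether the proofs reason with formulas, circuits or non-deterministic branching programs. The last case is a theorem of Das and Delkos. We show that in two other standard models the cost of removing negation is exponential.

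First, we give positive sequents that have polynomial-size proofs over branching programs of width five, but require size $2^{n^{\Omega(1)}}$ over positive programs of any constant width. This holds even though the positive system has the full strength of Frege whenever the sequent supplies complements of its variables.

Second, we give CNFs that have polynomial-size $\res$ refutations, but require size $2^{\lfloor n^{1/d}\rfloor}$ in the monotone sequent calculus of depth $d$, for every $d$. This is an Ajtai--Gurevich theorem for refutations, and the order $1/d$ of the exponent is optimal.
\end{abstract}

\section{Introduction}

A central aim of \emph{proof complexity} is to find superpolynomial lower bounds for strong propositional proof systems \cite{CR79}. The usual approach is to restrict the lines of a proof to a circuit class whose limitations are understood. This succeeded for formulas of \emph{bounded depth} \cite{Ajt94,PBI93,KPW95}. \emph{Monotone} proof complexity asks whether lower bounds for negation-free computation, such as Razborov's \cite{Raz85}, can be used in the same way.

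The main answers so far have been simulations. Atserias, Galesi and Pudl\'ak \cite{AGP02} showed that the negation-free sequent calculus $\mlk$ quasipolynomially simulates $\lk$ on negation-free sequents. The simulation was later made polynomial \cite{Jer11,BKKK20}. Je\v r\'abek \cite{Jer12} extended the method to circuits and to refutations of arbitrary CNFs. Das and Delkos \cite{DD25} treated the system $\elndt$ of Buss, Das and Knop \cite{BDK20}, which reasons with non-deterministic branching programs. They showed that its positive fragment $\pelndt$ polynomially simulates it on positive sequents. Thus, in all three models, negation shortens computations superpolynomially but shortens proofs only polynomially.

Is this a general law of propositional proofs? We show that it is not, using two further models. Branching programs of \emph{bounded width} capture $\mathbf{NC}^1$, just as formulas do \cite{Bar89}, and their positive version was studied by Grigni and Sipser \cite{GS92}. For formulas of bounded depth, the computational power of negation was established by Okol'nishnikova \cite{Oko82} and by Ajtai and Gurevich \cite{AG87}.

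\subsection{Contribution}

Our first result is that the simulation of \cite{DD25} has no bounded-width counterpart.

\begin{theorem}[Bounded width]\label{thm:width}
There are positive sequents $\lam_n$, for odd $n$, with the following properties.
\begin{enumerate}
\item They have $\elndt$ proofs of width $5$ and size $n^{O(1)}$.
\item For every $w$ there is $\varepsilon>0$ such that, for large $n$, all their $\pelndt$ proofs of width $w$ have size at least $2^{n^{\varepsilon}}$.
\end{enumerate}
\end{theorem}

By \cite{DD25}, these sequents also have polynomial-size $\pelndt$ proofs of unrestricted width. So each restriction is harmless on its own. Moreover, the cost of removing negation is not determined by the complexity class of the lines: it is polynomial for one presentation of $\mathbf{NC}^1$ and exponential for another.

Our second result determines the cost at bounded depth. Here we use $\mlk$ as a refutation system, as in \cite{Jer12}.

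\begin{theorem}[Bounded depth]\label{thm:depth}
There are CNFs $\Phi_n$ of size $n^{O(1)}$, for $n\ge2$, with the following properties.
\begin{enumerate}
\item They have $\res$ refutations of size $n^{O(1)}$.
\item For every $d\ge1$, all their $\mlk$ refutations of depth $d$ have size at least $2^{\lfloor n^{1/d}\rfloor}$.
\item For every fixed $d\ge3$, they have $\mlk$ refutations of depth $d$ and size $2^{n^{O(1/d)}}$.
\end{enumerate}
\end{theorem}

In particular, polynomial-size $\mlk$ refutations need depth $\Omega(\log n/\log\log n)$. One cannot replace $\res$ by resolution, which is already contained in $\mlk$ of depth $0$. We know of no earlier superpolynomial separation between positive and non-positive proofs in either model.

\subsection{Terminology}

As in \cite{AG87,DD25}, `positive' describes syntax and `monotone' describes functions, except in established names such as $\mlk$. `Width' always refers to programs, never to clauses.

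\section{Preliminaries on proof systems and branching programs}

Proofs are dag-like. Their size is their number of symbols, including any extension axioms.

\subsection{Systems over Boolean formulas}

$\lk$ is the usual propositional sequent calculus with cut, which is polynomially equivalent to Frege systems. $\mlk$ is its restriction to formulas over $\wedge,\vee,0,1$. The \emph{depth} of a formula is measured after merging adjacent equal connectives into gates of unbounded fan-in. Its \emph{height} is measured without merging. A proof has depth $d$ if all its formulas have depth at most $d$.

We identify a clause with the sequent that has its negated variables on the left and its other variables on the right. An $\mlk$ \emph{refutation} of a CNF derives the empty sequent from its clauses.

The lines of $\res$ are disjunctions of conjunctions of at most two literals. The system has axioms $p\vee\neg p$, weakening and $\wedge$-introduction. Its cut rule infers $D\vee D'$ from $D\vee\bigwedge_i\ell_i$ and $D'\vee\bigvee_i\neg\ell_i$.

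\subsection{The systems $\elndt$ and $\pelndt$}

We follow \cite{BDK20,DD25}. An \emph{eNDT formula} is $0$, $1$, a variable $p$, an extension variable $e$, a disjunction $A\vee B$, or a \emph{decision} $ApB$. The last means ``if $p$ then $B$ else $A$'', where $p$ is never an extension variable. Each extension variable has axioms $e\to A_e$ and $A_e\to e$, and these definitions are acyclic.

The system $\elndt$ has the initial sequents $0\to{}$, ${}\to1$ and $p\to p$. Its rules are weakening, contraction, cut, the usual rules for $\vee$, and
\[
\frac{\Gamma,A\to\Delta,p\qquad\Gamma,p,B\to\Delta}{\Gamma,ApB\to\Delta}
\qquad
\frac{\Gamma\to\Delta,A,p\qquad\Gamma,p\to\Delta,B}{\Gamma\to\Delta,ApB}.
\]
In $\pelndt$ every decision must be \emph{positive}, that is, of the form $Ap(A\vee B)$. The decision rules become
\[
\frac{\Gamma,A\to\Delta\qquad\Gamma,p,B\to\Delta}{\Gamma,Ap(A\vee B)\to\Delta}
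\qquad
\frac{\Gamma\to\Delta,A,p\qquad\Gamma\to\Delta,A,B}{\Gamma\to\Delta,Ap(A\vee B)}.
\]
In both systems we write $p\wedge B$ for $0p(0\vee B)$.

\subsection{Width}

The \emph{children} of $A\vee B$ and of $ApB$ are $A$ and $B$. The only child of $e$ is $A_e$. The descendants of a formula, among which we count the formula itself, are the nodes of the program it represents.

\begin{definition}[Width]
A \emph{layering} of $A$ is a sequence of sets of formulas $\emptyset=S_0,S_1,\dots,S_L$ with $A\in S_L$, such that each member of $S_t$ either belongs to $S_{t-1}$ or has all its children in $S_{t-1}$. A formula has \emph{width $w$} if it has a layering with all $|S_t|\le w$. A proof has width $w$ if all its formulas do.
\end{definition}

For example, a left-bracketed disjunction or right-bracketed conjunction of variables has width $2$. A layered branching program of constant width is represented by a formula of constant width, which can be taken positive if the program is.

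In a proof of size $S$ and width $w$, each formula has such a layering with $L\le(S+1)^w$. Indeed, we may delete non-descendants from the layers, and a shortest layering never repeats a layer.

\section{Small proofs of width five}

\subsection{Simulating Frege}

Call a sequent \emph{flat} if it has disjunctions of variables on the left and conjunctions of variables on the right, bracketed as above. We formalise Barrington's construction \cite{Bar89}, using Reckhow's balancing theorem (see \cite[\S4.4]{Kra95}). That theorem converts a Frege proof of size $s$, of a formula of height $h$, into one of size $s^{O(1)}$ whose formulas have height $O(h+\log s)$.

\begin{proposition}[Width five suffices]\label{prop:five}
If a flat sequent has an $\lk$ proof of size $s$, then it has an $\elndt$ proof of width $5$ and size $s^{O(1)}$.
\end{proposition}

\begin{proof}
Rebracket the end-sequent, balance the proof, and express $\vee$ through $\neg$ and $\wedge$. We obtain a polynomial-size $\lk$ proof $P$ whose formulas have height $O(\log s)$.

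For a $5$-tuple $E$ and a permutation $\gamma$, put $E\gamma=(E_{\gamma(1)},\dots,E_{\gamma(5)})$. For each $5$-cycle $\gamma$ fix $5$-cycles $\alpha,\beta$ with $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$ \cite{Bar89}. Define tuples $A^\gamma(E)$ of extension variables recursively. The entry $p^\gamma(E)_j$ abbreviates $E_j\,p\,E_{\gamma(j)}$, and
\[
(\neg A)^\gamma(E)=A^{\gamma^{-1}}(E\gamma),\qquad
(A\wedge B)^\gamma(E)=B^{\beta^{-1}}\bigl(A^{\alpha^{-1}}(B^{\beta}(A^{\alpha}(E)))\bigr).
\]
Let $\tr A$ be the first entry of $A^{(12345)}(0,1,0,0,0)$. Unfolding $\tr A$ for all subformulas $A$ of $P$ meets only $s^{O(1)}$ triples $(A,\gamma,E)$. Every resulting formula has width $5$: after $\{0,1\}$, the layers alternate between five decisions and their five names.

For each such triple, writing $D=A^\gamma(E)$, we derive
\begin{equation}\label{eq:spec}
\tr A,D_j\to E_{\gamma(j)}\qquad
\tr A,E_{\gamma(j)}\to D_j\qquad
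D_j\to E_j,\tr A\qquad
E_j\to D_j,\tr A
\end{equation}
for $j=1,\dots,5$, by induction on $A$. For a variable $p$, these sequents and $\tr p\leftrightarrow p$ follow from the extension axioms and decision rules.

For a compound formula, first apply the inductive hypothesis to the recursive calls defining its $\tr\cdot$-translation. This gives the \emph{truth conditions}, namely the sequents expressing $\tr{\neg A}\leftrightarrow\neg\tr A$ or $\tr{A\wedge B}\leftrightarrow\tr A\wedge\tr B$. Together with the inductive hypothesis for the calls defining $D$, these imply \eqref{eq:spec}. Both implications are valid with the extension variables read as atoms, and involve only constantly many atoms. By completeness of resolution, each takes constantly many cuts and structural steps.

Now replace each formula $A$ of $P$ by $\tr A$, and simulate logical steps by cuts against the truth conditions. Let $C'$ be the balanced form of a formula $C$ of the end-sequent. If $C$ is on the left, the truth conditions give $p\to\tr{C'}$ for each $p$ in $C$, whence $C\to\tr{C'}$. If $C$ is on the right, they give $\tr{C'}\to p$ for each $p$ in $C$, whence $\tr{C'}\to C$. Cutting against these finishes the proof.
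\end{proof}

\begin{remark}[Strength of the positive system]\label{rem:strength}
Suppose every variable $p$ of the sequent has a partner $p'$, with $p\vee p'$ on the left and $p\wedge p'$ on the right. We can then replace each decision $E_j\,p\,E_{\gamma(j)}$ above by $(p'\wedge E_j)\vee(p\wedge E_{\gamma(j)})$, carrying the end-sequent as context. This gives a positive proof of constant width. On such sequents, therefore, bounded-width $\pelndt$ is as strong as Frege. In particular, it is not simulated by bounded-depth Frege.
\end{remark}

\subsection{The laminar parity principle}

In view of Remark~\ref{rem:strength}, we want a principle that leaves room to change variables one at a time. Two sets \emph{cross} if they meet and neither contains the other. A family is \emph{laminar} if no two of its members cross.

\begin{definition}[Laminar parity]
Let $V$ be a set of odd size $n$. Take a variable $p_X$ for each $X\subseteq V$ of size $2$ or $4$. Then $\lam_n$ is the flat sequent
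\[
\Bigl\{\,\bigvee_{X\ni v}p_X\Bigr\}_{v\in V}\ \to\ \{\,p_X\wedge p_Y\,\}_{X,Y\text{ cross}}.
\]
\end{definition}

The sequent is valid because the maximal members of a laminar cover would partition $V$ into sets of even size.

\begin{proof}[Proof of Theorem~\ref{thm:width}(1)]
Argue in Frege, assuming that the left formulas are true and the right ones false. Put $m_X=p_X\wedge\bigwedge_{Y\supsetneq X}\neg p_Y$. A case analysis over pairs of sets shows that each point lies in exactly one $X$ satisfying $m_X$. Fix a partition of each $X$ into pairs. Let $q_{uv}$ be the disjunction of those $m_X$ for which $\{u,v\}$ is one of the pairs. Then the $q_{uv}$ describe a perfect matching of $V$. This has a standard polynomial-size refutation, which counts the matched points with the formulas of \cite{Bus87}. Now apply Proposition~\ref{prop:five}.
\end{proof}

\section{A lower bound for positive proofs of bounded width}

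In this section we prove Theorem~\ref{thm:width}(2). The width $w$ is fixed, and implicit constants may depend on it.

\subsection{Summary of proof structure}

We use the method of evaluations \cite{PBI93,KPW95}, which assigns a shallow decision tree to each formula of a restricted proof. The usual induction on depth is unavailable, since our programs may be very long.

Instead we induct on the size of the image of a program segment, as in Sch\"utzenberger's analysis of aperiodic monoids \cite{Sch65}. A switching lemma lets a tree determine the kernel and image of the map computed by a segment. What remains is a permutation, and such permutations carry Barrington's computations. They are absent in the models of \cite{BT88,DMRTV21} that characterise $\mathbf{AC}^0$, but by Remark~\ref{rem:strength} they do occur here.

Positivity prevents this permutation from changing between comparable inputs. This rests on the familiar fact that a finite group has no non-trivial compatible order; compare the absence of a monotone Barrington gadget \cite{GS92}. Laminar covers of an even set are connected by comparisons, so the permutation cannot change at all.

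\subsection{Configurations and decision trees}

Let $k$ be sufficiently large and let $U$ be a set of $\Omega(k^2)$ points.

A \emph{configuration} is a laminar family of $2$- and $4$-subsets of $U$. Its \emph{support} is its union. A \emph{tile} is a configuration with exactly one maximal member. There is one tile on each $2$-set and there are ten on each $4$-set. Every configuration splits uniquely into tiles with disjoint supports.

We say that $\pi'$ \emph{extends} $\pi$ if every tile of $\pi$ is a tile of $\pi'$. Two configurations are \emph{compatible} if they have a common extension. A configuration is \emph{small} if it has $O(k)$ tiles.

A \emph{tree} queries points not covered by earlier answers. A query has one answer for each tile that covers the point and avoids the supports of earlier answers. Leaves carry labels, and all our trees have depth $O(k)$. We identify a branch with the configuration formed by its answers. If $\pi$ extends a branch of $T$, then $\pi$ \emph{decides} $T$, and $T(\pi)$ is the label of that branch.

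Any function of a fixed number of trees is again given by a tree, obtained by running them in succession. For a configuration $\rho$, pruning $T$ gives a tree $T|\rho$ on the uncovered points, with $(T|\rho)(\pi)=T(\rho\cup\pi)$. Its branches are the $\beta\setminus\rho$ for branches $\beta$ of $T$ compatible with $\rho$.

\begin{remark}[Reasoning with trees]\label{rem:trees}
A relation among a fixed number of trees, such as an equation, \emph{holds} if it is true at every configuration deciding them all. It suffices to check unions of one branch from each tree, and these are small. Any small configuration has a small extension deciding a fixed number of further trees, since there are always unused points.

Hence a relation holds whenever it follows pointwise from a fixed number of relations that hold. This can be repeated arbitrarily often, because each conclusion is again a statement about branches. Restriction preserves relations.
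\end{remark}

\subsection{Rigidity of monotone trees}

Write $\pi\sqsubseteq\pi'$ if $\pi\subseteq\pi'$ as families of sets and their supports are equal. Consider trees whose labels are elements of a poset or a special symbol $\bot$. Such a tree is \emph{monotone} if $T(\pi)\le T(\pi')$ whenever $\pi\sqsubseteq\pi'$ both decide it and neither value is $\bot$. Restriction preserves this property.

\begin{remark}[Checking monotonicity]\label{rem:mon}
It suffices to check small pairs $\pi\sqsubseteq\pi'$. Indeed, each tile of $\pi$ lies inside one tile of $\pi'$. So we may keep only the tiles of $\pi'$ that meet one of the two relevant branches, and the tiles of $\pi$ inside them. As the supports agree, we may then add the same tiles to both configurations until both decide any fixed number of further trees.
\end{remark}

\begin{lemma}[Rigidity]\label{lem:rigid}
If the labels of a monotone tree exclude $\bot$ and form an antichain, then they are all equal.
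\end{lemma}

\begin{proof}
First, any two configurations with the same support are joined by a sequence of $\sqsubseteq$-comparisons. A tile on a $4$-set can be changed into two pairs, by adding pairs and then removing the $4$-set. So we need only join perfect matchings. These are joined by exchanges of two pairs, and each exchange is realised by
\[
\{ab,cd\}\sqsubseteq\{ab,cd,abcd\}\sqsupseteq\{abcd\}\sqsubseteq\{ac,bd,abcd\}\sqsupseteq\{ac,bd\}.
\]

Let $T$ be the tree. For small $\pi$, let $\mathrm{Val}(\pi)$ be the set of labels of branches compatible with $\pi$. Suppose $\pi,\pi'$ are comparable and $y\in\mathrm{Val}(\pi)$. Add the same tiles to both, first so that $\pi$ gives the value $y$, and then so that $\pi'$ decides $T$. The two values are comparable, hence equal. Thus $\mathrm{Val}(\pi)=\mathrm{Val}(\pi')$, and so $\mathrm{Val}(\pi)$ depends only on the support of $\pi$.

Finally, take two branches and an even set of size $O(k)$ containing both their supports. Each branch extends, by adding pairs, to a configuration with exactly this support. So their labels agree.
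\end{proof}

\subsection{A switching lemma}

A tree \emph{settles} a set $\mathcal T$ of configurations if each branch either extends a member of $\mathcal T$ or is incompatible with all members. The branch \emph{accepts} $\mathcal T$ in the first case and \emph{rejects} it in the second. Let $\mathcal T|\rho$ consist of the $t\setminus\rho$ for $t\in\mathcal T$ compatible with $\rho$.

The next proof adapts Razborov's encoding argument, as presented in \cite{Bea94}.

\begin{lemma}[Switching]\label{lem:switch}
Let $\ell\ge k^2$ and $|U|\ge\ell^{22}$, with $|U|-\ell$ even. There is a distribution on configurations $\rho$ leaving exactly $\ell$ points uncovered, with the following property. For every set $\mathcal T$ of small configurations, with probability at least $1-2^{-k}$, some tree of depth at most $4k$ settles $\mathcal T|\rho$.
\end{lemma}

\begin{proof}
Fix integers $a,b\ge|U|/7$ with $2a+4b=|U|-\ell$. Choose $\rho$ uniformly among the $N(a,b)$ configurations having $a$ tiles on $2$-sets and $b$ tiles on $4$-sets. There are at most $\ell^4$ tiles on $\ell$ points. By double counting, each increment of $a$ or $b$ therefore multiplies $N(a,b)$ by at most $7\ell^4/|U|$.

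Order $\mathcal T$ and run the following procedure, starting from $\tau=\rho$. At stage $i$, let $t_i$ be the first member compatible with $\tau$. Reject if there is none, and accept if $\tau$ extends $t_i$. Otherwise let $\sigma_i$ consist of the tiles of $t_i$ missing from $\tau$. Query points of the support of $\sigma_i$ until it is covered, and add the answers $\pi_i$ to $\tau$.

Call $\rho$ \emph{bad} if, on some run, the $\sigma_i$ reach a total of $k$ tiles. If $\rho$ is not bad, the procedure is the required tree. For bad $\rho$, fix such a run $\sigma_1,\dots,\sigma_j$, shortening $\sigma_j$ so that the total is exactly $k$. Put
\[
\rho_i=\rho\cup\pi_1\cup\dots\cup\pi_{i-1}\cup\sigma_i\cup\dots\cup\sigma_j .
\]
The displayed parts have disjoint supports, and $t_i$ is the first member of $\mathcal T$ compatible with $\rho_i$.

We recover $\rho$ from $\rho_1$ and some advice. Given $\rho_i$, we find $t_i$. The advice identifies $\sigma_i$ within $t_i$, using an index and a stop bit, so at most $2\ell$ choices per tile. If $i<j$, it also gives the tile of $\pi_i$ covering each point of the support of $\sigma_i$. These tiles lie among the at most $\ell$ points left uncovered by $\rho_i\setminus\sigma_i$. This takes at most $\ell^{16}$ choices per tile of $\sigma_i$, and determines $\rho_{i+1}$. At the end we know all the $\sigma_i$, and hence $\rho$.

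There are at most $(k+1)N(a,b)(7\ell^4/|U|)^k$ possibilities for $\rho_1$, and $(2\ell^{17})^k$ for the advice. So $\rho$ is bad with probability at most $(28\ell^{21}/|U|)^k\le2^{-k}$.
\end{proof}

\subsection{Evaluating positive programs}

Let $Q=\{0,1\}^{w+1}$ and $q=|Q|$, and order maps $Q\to Q$ pointwise. The \emph{rank} of a map is the size of its image. Its \emph{kernel} is its partition of $Q$ into fibres.

\begin{lemma}\label{lem:antichain}
The maps with a given kernel and image form an antichain.
\end{lemma}

\begin{proof}
Let $f\le g$ be two such maps, and choose one representative from each fibre. Both maps send the representatives bijectively onto the image, so the total Hamming weights of their values agree. Since $f\le g$, they agree on each representative, and hence everywhere.
\end{proof}

A \emph{program} is a sequence $G_1,\dots,G_L$ of monotone trees whose labels are order-preserving maps $Q\to Q$ of rank less than $q$. Write $[f]_r=f$ if $f$ has rank at least $r$, and $[f]_r=\bot$ otherwise. Composing with $\bot$, or applying $[\cdot]_r$ to it, gives $\bot$.

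\begin{definition}[Systems of trees]
An \emph{$r$-system} for a program is a family of trees $F_{s,t}$, for $0\le s\le t\le L$, such that $F_{s,s}=\mathrm{id}$ and $F_{s,t}=[G_t\circ F_{s,t-1}]_r$ holds for $s<t$.
\end{definition}

Taking $F_{s,t}=\bot$ for all $s<t$ gives a $q$-system. A $1$-system has no label $\bot$, so it evaluates the whole program. The following lemma passes from the first to the second in constantly many rounds.

\begin{lemma}[Lowering the rank]\label{lem:rank}
Let $U,\ell$ be as in Lemma~\ref{lem:switch}, and let $1\le r<q$. Suppose that some programs, of total length at most $2^{k/3}$, have $(r+1)$-systems. Then, after restriction by one configuration leaving $\ell$ points, they all have $r$-systems.
\end{lemma}

\begin{proof}
Let $A$ be the $(r+1)$-system of one program. For $a<b$ put
\[
H_{a,b}=\begin{cases}G_b&\text{if }b=a+1,\\ G_b\circ A_{a+1,b-1}\circ G_{a+1}&\text{otherwise.}\end{cases}
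\]
For $s<t$, each kernel $\kappa$ and each image $J$, consider these sets of branches:
\begin{itemize}
\item $\mathcal Z_{s,t}$: branches of the $H_{a,b}$, for $s\le a<b\le t$, labelled by a map of rank less than $r$;
\item $\mathcal K_{s,t,\kappa}$: branches of the $H_{s,b}$, for $s<b\le t$, labelled by a map of rank $r$ and kernel $\kappa$;
\item $\mathcal I_{s,t,J}$: branches of the $H_{a,t}$, for $s\le a<t$, labelled by a map of rank $r$ and image $J$.
\end{itemize}
Over all programs there are $O(2^{2k/3})$ such sets. By Lemma~\ref{lem:switch}, one restriction lets us settle each of them in depth $4k$. Apply it, keeping the same notation. Let $R_{s,t}$ run $A_{s,t}$ and then the constantly many trees settling the sets indexed by $s,t$. Its depth is $O(k)$.

We obtain $F_{s,t}$ by labelling the leaves of $R_{s,t}$, by induction on $t-s$. Put $T=[G_t\circ F_{s,t-1}]_r$, and temporarily let $F_{s,t}$ mean $T$. For $s\le a\le c\le b\le t$, induction on $b$ using Remark~\ref{rem:trees} gives
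\begin{equation}\label{eq:prod}
F_{a,b}=[F_{c,b}\circ F_{a,c}]_r,\qquad [F_{a,b}]_{r+1}=A_{a,b}.
\end{equation}
Consequently $F_{a,b}=[H_{a,b}]_r$ wherever $H_{a,b}\ne\bot$. Each $F_{a,b}$ is also monotone, by induction on $b$ and Remark~\ref{rem:mon}. Indeed, $f\le f'$ and $g\le g'$ imply $g\circ f\le g'\circ f'$ when $g$ is order-preserving.

It suffices to show that $T|\gamma$ is constant for each branch $\gamma$ of $R_{s,t}$, since we can then label $\gamma$ by this constant. If $A_{s,t}(\gamma)\ne\bot$, this follows from \eqref{eq:prod}. If $\gamma$ accepts $\mathcal Z_{s,t}$, then \eqref{eq:prod} shows that $T|\gamma$ is constantly $\bot$. Assume neither case holds, and let $\pi$ be a small extension of $\gamma$ deciding $T$.

\emph{The rank of $T(\pi)$ is $r$.} By \eqref{eq:prod} it is not larger, so suppose $T(\pi)=\bot$. Choose $s\le a<b\le t$, with $b-a$ least, such that $\pi$ is compatible with a $\bot$-branch of $F_{a,b}$. Extend $\pi$ by that branch, and then to decide the constantly many trees used next.

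If $b=a+1$, then $H_{a,b}=G_b$ has rank less than $r$. Otherwise let $f,g,h$ be the values of $G_{a+1}$, $F_{a+1,b-1}$ and $G_b$. By minimality, $g\circ f$ and $h\circ g$ have rank at least $r$, whereas $h\circ g\circ f$ does not. If $g$ had rank exactly $r$, then $g\circ f$ and $g$ would have the same image. So would $h\circ g\circ f$ and $h\circ g$, which is impossible. Thus $g$ has rank greater than $r$, and $H_{a,b}=h\circ g\circ f$. In both cases an extension of $\gamma$ extends a member of $\mathcal Z_{s,t}$, although $\gamma$ rejects that set.

\emph{The kernel of $T(\pi)$ depends only on $\gamma$.} Call it $\kappa$. Choose the least $b$ such that $\pi$ is compatible with a branch of $F_{s,b}$ whose label is not a map of rank greater than $r$. Then $s<b\le t$. Extend $\pi$ by this branch, and then to decide the trees used next. Now $F_{s,b-1}$ has rank greater than $r$, so $H_{s,b}\ne\bot$ by \eqref{eq:prod}. Since $T=F_{b,t}\circ F_{s,b}$ has rank $r$, the map $F_{s,b}=H_{s,b}$ has rank $r$ and kernel $\kappa$. Hence $\gamma$ accepts $\mathcal K_{s,t,\kappa}$. By \eqref{eq:prod}, every label of $T|\gamma$, having rank $r$, then has kernel $\kappa$.

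\emph{The image of $T(\pi)$ depends only on $\gamma$.} Use the same argument with the greatest suitable $a$, the factorisation $T=F_{a,t}\circ F_{s,a}$, and the sets $\mathcal I_{s,t,J}$.

By Lemma~\ref{lem:antichain}, the labels of the monotone tree $T|\gamma$ form an antichain. It is therefore constant, by Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:width}(2)]
Put $n_0=n$, and let $n_{j+1}$ be the largest odd integer at most $n_j^{1/22}$. Let $k=\lfloor\sqrt{n_q}\rfloor=n^{\Omega(1)}$. Suppose $\lam_n$ has an $\pelndt$ proof of width $w$ and size $S$, where $(S+1)^{w+1}\le2^{k/3}$.

\emph{From formulas to programs.} Assign to $p_X$ the monotone tree on $V$ that queries a point of $X$ and reports whether $X$ belongs to the answer. For each formula of the proof, fix a layering of length at most $(S+1)^w$. Store the values of each layer in the first $w$ coordinates of $Q$, setting unused coordinates and the last coordinate to $0$. Each step copies a value or computes it from the children, evaluating a positive decision $ApC$ as $A\vee(p\wedge C)$. A step reads at most $w$ variables, and is monotone in these and in the state. We thus obtain programs of total length at most $2^{k/3}$.

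\emph{From programs to trees.} Apply Lemma~\ref{lem:rank} $q-1$ times to obtain $1$-systems. The coordinates of $F_{0,t}(0,\dots,0)$ give a tree for each formula in layer $t$. A formula may receive several trees, from different layers or layerings. These are equal in the sense of Remark~\ref{rem:trees}, by induction on the formula. Indeed, each tree can be traced back through copying steps to a step that computes it from trees for the children.

Choose one tree $T_A$ for each formula $A$ in the proof and each descendant. Constants and variables have their intended trees, and
\begin{equation}\label{eq:eval}
T_e=T_{A_e},\qquad T_{A\vee B}=T_A\vee T_B,\qquad T_{Ap(A\vee B)}=T_A\vee(T_p\wedge T_B).
\end{equation}

\emph{Soundness.} For each line $\Gamma\to\Delta$, collect the $0$-branches of the $T_A$ with $A\in\Gamma$ and the $1$-branches of the $T_A$ with $A\in\Delta$. One more application of Lemma~\ref{lem:switch} settles all these sets. Say that a small configuration \emph{falsifies} a line if it is incompatible with every member of its set. If one does, then extending it to decide the settling tree gives a rejecting branch. That branch also falsifies the line, and has at most $4k$ tiles.

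By \eqref{eq:eval}, no initial sequent or extension axiom is falsified. Suppose the conclusion of an inference is falsified. Take a rejecting branch, and extend it to decide the principal and auxiliary formulas. By \eqref{eq:eval} and inspection of the rules, some premiss has all its left auxiliary formulas true and all its right ones false. Its other formulas are inherited from the conclusion, so it is falsified. By induction, no line is falsified.

\emph{The end-sequent.} Let $\rho$ be the accumulated restriction. For crossing $X,Y$, the tree of $p_X\wedge p_Y$ has no $1$-branch $\pi$, since $\rho\cup\pi$ is laminar. Next let $C=\bigvee_{X\ni v}p_X$. Any branch of $T_C$ has a small extension $\pi$ such that $\rho\cup\pi$ covers $v$, and so makes some $p_X$ with $v\in X$ true. As $T_{p_X}\le T_C$ holds by \eqref{eq:eval}, the tree $T_C$ has no $0$-branch. Thus the empty configuration falsifies $\lam_n$, a contradiction.

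Hence $S+1>2^{k/(3w+3)}$, as required.
\end{proof}

\section{The cost of negation at bounded depth}

We now prove Theorem~\ref{thm:depth}. This section is independent of the previous two.

\subsection{Summary of proof structure}

The usual switching lemmas treat positive and non-positive formulas alike, so they cannot separate the two. We need restrictions that simplify only positive formulas.

Our CNFs describe a path of \emph{tokens} in a graph, where a node $u$ holds a token if $x_u\wedge\neg y_u$. There are two ways to keep tokens off a node: set both variables to $1$, or set both to $0$. The first simplifies positive DNFs and the second simplifies positive CNFs. Neither satisfies a disjunction of tokens, and such disjunctions are what the $\res$ refutation uses.

Projections along long random paths are familiar from lower bounds for Tseitin formulas \cite{PRST16,Has21}. Switching positive DNFs through their minimal hitting sets comes from monotone circuit complexity \cite{BU99,Juk12}. We also use the following consequence of the work of Bonet and Galesi.

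\begin{theorem}[\cite{BG01}]\label{thm:bg}
For every $W\ge3$ there is a $3$-CNF of size $W^{O(1)}$ that has a resolution refutation of size $W^{O(1)}$, but none in which all clauses have at most $W$ literals.
\end{theorem}

Fix $k\ge1$ and put $K=6k$. Let $F$ be such a CNF for $W=6K^2$, with variables $z_1,\dots,z_m$.

\subsection{Token formulas and their refutations}

A \emph{network} is a dag of out-degree at most $2$ with a distinguished start node $s$, in which some nodes are labelled by literals of $F$. We require that, for each $i$, every maximal path from $s$ meets a node labelled $z_i$ or $\neg z_i$.

\begin{definition}[Token formulas]
For a network $G$, take variables $x_u,y_u$ for each node $u$, and write $\tau_u=x_u\wedge\neg y_u$. The CNF $\Phi(G)$ consists of the following constraints, each expanded into at most four clauses.
\begin{itemize}
\item \emph{Path constraints}: $\tau_s$, and $\neg\tau_u\vee\bigvee_{(u,v)\in G}\tau_v$ for each non-sink $u$.
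\item \emph{Conflict constraints}: $\bigvee_j\neg\tau_{u_j}$, whenever $\bigvee_j\ell_j$ is a clause of $F$ or has the form $z_i\vee\neg z_i$, and each $u_j$ is labelled by the complement of $\ell_j$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:res}
$\Phi(G)$ has a $\res$ refutation of size polynomial in $K$ and $|G|$.
\end{proposition}

\begin{proof}
The constraints follow from their clauses by $\wedge$-introduction, and resolving on $\tau_u$ is a $\res$ cut. So it suffices to give a resolution refutation that treats the $\tau_u$ as variables.

Let $D_\ell$ be the disjunction of the $\tau_u$ with $u$ labelled $\ell$. Fix $i$ and start from the clause $\tau_s$. Repeatedly resolve away its topologically first node labelled neither $z_i$ nor $\neg z_i$, using the path constraint. That node is never a sink, by the definition of a network. After at most $|G|$ steps and a weakening, we have $D_{z_i}\vee D_{\neg z_i}$.

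Now translate each clause $C$ in the short refutation of $F$ to $\bigvee_{\ell\in C}D_\ell$. An initial clause follows in $O(|G|^3)$ steps from its conflict constraints and the clauses just derived. A resolution step on $z_i$ takes $O(|G|^2)$ steps, using the conflict constraints for $z_i\vee\neg z_i$.
\end{proof}

\subsection{Expanding a network}

Let $L=4K^2$, and let $e$ be least with $2^e\ge2^{16}K$.

\begin{definition}[Expansion]
The network $G^*$ has the following nodes, for every $a\in\{0,1\}^e$:
\begin{itemize}
\item a copy $(v,a)$ of each node $v$ of $G$, carrying the label of $v$ if it has one;
\item an unlabelled node $(u,v,t,a)$ for each edge $(u,v)$ of $G$ and each $0\le t\le Le$.
\end{itemize}
For each edge $(u,v)$ of $G$, it has the edges
\[
(u,a)\to(u,v,0,a),\qquad
(u,v,t,a_1\cdots a_e)\to(u,v,t+1,a_2\cdots a_eb),\qquad
(u,v,Le,a)\to(v,a),
\]
where $t<Le$ and $b\in\{0,1\}$. Its start node is $(s,0^e)$.
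\end{definition}

Maximal paths from the start of $G^*$ project to maximal paths from the start of $G$. So $G^*$ is indeed a network, and $|G^*|\le K^{O(1)}|G|$.

\begin{definition}[Random projection]
Put $c_s=0^e$. Choose independent uniform strings in $\{0,1\}^e$: one string $c_v$ for each node $v\ne s$, and strings $c_{uv,1},\dots,c_{uv,L-1}$ for each edge $(u,v)$.

The node $(v,c_v)$ is \emph{live}, with \emph{image} $v$. The node $(u,v,t,a)$ is live, with image $v$, if $a$ consists of bits $t+1,\dots,t+e$ of
\[
c_u\,c_{uv,1}\cdots c_{uv,L-1}\,c_v .
\]
For $b\in\{0,1\}$, the substitution $\sigma_b$ replaces the two variables of a live node by the corresponding variables of its image. It sets both variables of every other node to $b$.
\end{definition}

Under $\sigma_b$, a node holds a token exactly when it is live and its image holds one. For each edge $(u,v)$, the live nodes form a path from $(u,c_u)$ to $(v,c_v)$. Hence the path constraints of $G$ imply the substituted path constraints of $G^*$. Each conflict constraint of $G^*$ becomes either true or a conflict constraint of $G$.

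\subsection{A switching lemma for positive formulas}

A $K$-DNF has at most $K$ literals per term, and a $K$-CNF has at most $K$ per clause.

\begin{lemma}[Positive switching]\label{lem:pos}
Let $D$ be a positive $K$-DNF in the variables of $G^*$. With probability at least $1-2^{-k-2}$, the formula $D\sigma_1$ is equivalent to a positive $K$-CNF. Dually, $\sigma_0$ turns a positive $K$-CNF into a positive $K$-DNF with at least this probability.
\end{lemma}

\begin{proof}
We prove the first claim. A set $A$ of variables of $G$ \emph{hits} a term $t$ if $t\sigma_1$ contains a member of $A$. A \emph{hitting set} hits every term. The formula $D\sigma_1$ is equivalent to the conjunction of the clauses $\bigvee A$ over the minimal hitting sets $A$. So call the projection \emph{bad for $D$} if some minimal hitting set has more than $K$ members.

\emph{Cutting the paths.} Independently of the projection, choose an independent uniform $j_{uv}\in\{1,\dots,L\}$ for each edge. Call $(u,v,t,a)$ \emph{cut} if $(j_{uv}-1)e<t<j_{uv}e$. Each node is cut with probability at most $1/L$. Let $D'$ consist of the terms of $D$ that mention no cut node.

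Suppose the projection is bad for $D$, as witnessed by $A$. Choose $K+1$ members of $A$. By minimality, each hits a term that no other member hits. These $K+1$ terms all remain in $D'$ with probability at least $1-K(K+1)/L\ge1/2$. In that case, every subset of $A$ that is a hitting set for $D'$ contains the chosen members, so the projection is bad for $D'$. It therefore suffices to fix the cuts and bound the probability of being bad for $D'$ by $2^{-k-3}$.

\emph{Independent regions.} Place $(v,a)$ in the \emph{region} of $v$. Place $(u,v,t,a)$ in the region of $u$ if $t\le(j_{uv}-1)e$, and in that of $v$ if $t\ge j_{uv}e$. Assign the string $c_v$ to $v$. Assign $c_{uv,i}$ to $u$ if $i<j_{uv}$, and to $v$ otherwise.

Liveness in a region depends only on the strings assigned to it, so different regions are independent. Outside the region of $s$, each uncut node is live with probability $2^{-e}$. The live nodes in the region of $v$ have images among $v$ and its successors. Let $N_v$ be the set of the at most six variables of these nodes of $G$.

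\emph{Exposing regions.} Consider the following procedure, which takes advice. It first exposes the strings of $s$, and the advice gives a set $A_s\subseteq N_s$. Call a term \emph{handled} if, for some exposed $v$, it contains a variable from the region of $v$ that $\sigma_1$ sends into $A_v$.

The procedure then makes $k$ steps. In each, it takes the first unhandled term of $D'$, and the advice selects one of its variables. The step fails unless this variable exists and lies in the region of an unexposed $v$. The strings of $v$ are then exposed, and the step fails unless the node of the selected variable is live. Finally the advice gives $A_v\subseteq N_v$.

There are at most $64(64K)^k$ advice sequences. For each of them, every step succeeds with conditional probability at most $2^{-e}$. So some advice succeeds with probability at most $64\cdot2^{-10k}\le2^{-k-3}$.

Now suppose $A$ is a minimal hitting set for $D'$ with $|A|>6k$. We find successful advice, always taking $A_v=A\cap N_v$. Before each step at most $k$ regions are exposed, so the union of their sets $A_v$ is a proper subset of $A$. Some term is therefore unhandled. The first such term is hit by $A$ through a variable of a live node. The region of that node is unexposed, since otherwise the term would be handled. Selecting this variable makes the step succeed.
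\end{proof}

\subsection{The lower bound}

Let $G_0$ have a start node followed by $m$ layers. Layer $i$ has two nodes, labelled $z_i$ and $\neg z_i$. The start node points to both nodes of layer $1$, and consecutive layers are completely joined. Put $G_{j+1}=G_j^*$ and
\[
\Phi_{k,d}=\Phi(G_{2d+2}).
\]
This CNF has size $K^{O(d)}$, and so does its $\res$ refutation from Proposition~\ref{prop:res}.

\begin{proposition}\label{prop:lower}
Every $\mlk$ refutation of $\Phi_{k,d}$ of depth $d$ has size at least $2^k$.
\end{proposition}

\begin{proof}
Suppose there is one of size $S<2^k$. Consider all its subformulas, together with $\bigwedge\Gamma$ and $\bigvee\Delta$ for each line $\Gamma\to\Delta$. These are at most $3S$ positive formulas of depth at most $d+1$.

We choose projections so that, after $2j$ of them, each of these formulas of depth at most $j$ is equivalent both to a positive $K$-DNF and to a positive $K$-CNF. This is trivial for $j=0$. Given it for $j$, the disjunctions of depth $j+1$ are positive $K$-DNFs and the conjunctions are positive $K$-CNFs. Since $3S\cdot2^{-k-2}<1$, Lemma~\ref{lem:pos} gives a projection $\sigma_1$ switching all the former, and then a projection $\sigma_0$ switching all the latter. Projections preserve the representations already obtained.

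After $2d+2$ projections we reach $G_0$. A function with both a $K$-DNF and a $K$-CNF has a Boolean decision tree of depth at most $K^2$ (see \cite{Juk12}). So every line now has a decision tree of depth at most $2K^2$.

Finally set every $y_u$ to $0$, set $x_s$ to $1$, and replace every other $x_u$ by the literal labelling $u$. The trees become no deeper, and we remove repeated queries. All path constraints become true. Each conflict constraint becomes either true or equivalent to a clause of $F$.

We derive from $F$, by resolution and weakening, the negation of every $0$-branch of every line. For initial lines these are weakenings of clauses of $F$. For an inference, continue a $0$-branch of the conclusion by running the trees of the at most two premisses. By soundness, each resulting branch contains a $0$-branch of a premiss. Resolving back along these queries gives the required clause, using at most $6K^2$ literals per clause.

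All branches of the last line are $0$-branches, so we obtain the empty clause. Removing weakenings does not lengthen clauses, and this contradicts the choice of $F$.
\end{proof}

\begin{remark}[Semantic inferences]
The proof uses only that each inference is sound and has at most two premisses. So the bound survives the addition of arbitrary such rules.
\end{remark}

\subsection{A matching simulation}

The converse bound uses the method of \cite{AGP02,Jer12}, with threshold formulas of bounded depth.

\begin{proposition}\label{prop:upper}
Fix $r\ge1$. If a CNF in $N$ variables has a $\res$ refutation of size $S$, then it has an $\mlk$ refutation of depth $2r+1$ and size $S^{O(1)}2^{O(N^{1/r}\log N)}$.
\end{proposition}

\begin{proof}
Pad the variables so that $N=b^r$, and split them recursively into $b$ equal blocks. For $0\le t\le N+1$ define
\[
\theta_t(X)=\bigvee_{t_1+\dots+t_b=t}\ \bigwedge_{j=1}^b\theta_{t_j}(X_j),
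\]
with $\theta_0(p)=1$, $\theta_1(p)=p$ and $\theta_t(p)=0$ for $t\ge2$. On all the variables, $\theta_t$ has depth at most $2r$ and size $2^{O(b\log N)}$. Write $\theta_t^p$ for $\theta_t$ with $p$ set to $0$. For $t\le N$, the sequents
\[
{}\to\theta_0,\qquad \theta_{N+1}\to{},\qquad \theta_t\to p,\theta_t^p,\qquad p,\theta_t^p\to\theta_{t+1}
\]
have $\mlk$ proofs within the same bounds, by induction over the blocks. For the second, each disjunct has some $t_j>|X_j|$. For the third, keep the same disjunct. For the fourth, increment $t_j$ for the block containing $p$.

View the given refutation as an $\mlk$ refutation of depth $1$, in which each $\neg p$ is a new variable $\bar p$ with axioms ${}\to p,\bar p$ and $p,\bar p\to{}$. Substitute $\theta_t^p$ for $\bar p$. Add $\theta_t$ to the left and $\theta_{t+1}$ to the right of every line. The new axioms follow from the displayed sequents, so we derive $\theta_t\to\theta_{t+1}$ from the clauses. Cut these together for $t=0,\dots,N$, and then against the first two displayed sequents.
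\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
For $1\le d\le\log_2n$, take $\Phi_{k,d}$ with $k=\lfloor n^{1/d}\rfloor$, on disjoint sets of variables. Each has size $(6k)^{O(d)}=n^{O(1)}$. Introduce new variables $a_d$, add $\neg a_d$ to every clause of the $d$th CNF, and add the clause $\bigvee_da_d$. Call the result $\Phi_n$.

Proposition~\ref{prop:res} gives short derivations of each $\neg a_d$, which proves (1). For (2), setting $a_d=1$ and the other selectors to $0$ leaves the clauses of $\Phi_{k,d}$ and some true sequents. The proof of Proposition~\ref{prop:lower} applies unchanged to the restricted refutation. For $d>\log_2n$ the bound is trivial. Finally, (3) follows from (1) and Proposition~\ref{prop:upper}.
\end{proof}

\section{Conclusions}

We have shown that negation shortens proofs exponentially in two standard models. At bounded width this happens on positive sequents, the setting of the simulations in \cite{AGP02,DD25}. At bounded depth $d$ it happens for refutations, where the worst-case cost of removing negation from polynomial-size $\res$ refutations is $2^{n^{\Theta(1/d)}}$. Both lower bounds use positivity essentially, since their non-positive counterparts are false.

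Three questions remain open. First, we have not separated bounded-depth $\mlk$ from bounded-depth $\lk$ on \emph{positive sequents}. The usual encoding of a CNF as such a sequent supplies complements of its variables, and so destroys our separation. Second, our exponent in Theorem~\ref{thm:width} is only $\varepsilon=2^{-O(2^w)}$, and it would be interesting to know how much width polynomial-size positive proofs really need. Third, our argument does not apply to the pigeonhole sequents of \cite{DD25}. Moving between two matchings by comparisons requires spare holes, whereas the $4$-sets of $\lam_n$ provide this freedom at no cost.

\end{document}
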